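\documentclass[a4paper,11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[numbers]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\SC}{\mathrm{SC}}
\newcommand{\DIST}{\mathtt{DIST}}
\newcommand{\APP}{\mathtt{APP}}
\newcommand{\ORD}{\mathtt{ORD}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Shrink}{\textsc{ShrinkMatch}}

\title{\bf Optimal Distortion for Facility Assignment\\ with Partial Information in General Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
We consider the problem of assigning agents to capacitated facilities in a metric space at small total distance. The algorithm sees only the rankings of the agents ($\ORD$), their threshold approval sets ($\APP$), and the distances between the facilities ($\DIST$). Gkatzelis, Karimi, Rewinski, Shamsipour and Voudouris proved that the optimal deterministic distortion is $2$ on the line. In general metrics it was only known to lie between $2$ and $1+\sqrt2$. We prove that it is exactly $1+2/\sqrt3\approx2.155$. We also find the optimal distortion as a function of the approval threshold and as a function of the number of facilities, and we close the corresponding gap for single-winner voting. Finally, we determine the optimal distortion of randomized assignment algorithms with a fixed threshold. It is an explicit constant between $1.877$ and $1.878$, so a lottery does better in every metric than a deterministic algorithm can do on the line.
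\end{abstract}

\section{Introduction}

Sending students to schools or patients to clinics is a minimum-cost assignment problem in a metric space. It is easy when all distances are known, but the participants can usually report only coarse preferences. The resulting loss is measured by the \emph{distortion}~\citep{PR06,ABEPS18}, the worst-case ratio between the cost of the chosen assignment and the optimal cost.

Rankings alone ($\ORD$) cannot give constant distortion in general metrics~\citep{ACR23}. If the distances between the facilities ($\DIST$) are also known, the optimal deterministic distortion is $3$~\citep{AZ21}. To get below $3$, \citet{GKRSV26} added approval information ($\APP$): every agent names the facilities that are at most $\alpha$ times as far from her as her nearest one. Their main result is a tight bound of $2$ for deterministic algorithms that use all three types of information on the line. For general metrics they obtained $1+\sqrt2$ with an algorithm that ignores the rankings, and they asked what can be achieved beyond the line, with or without randomization. The same gap between $2$ and $1+\sqrt2$ had been left for single-winner voting by \citet{AFJV25}. This leads to the question we answer here:
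\begin{center}
\em What is the optimal distortion with $\ORD+\APP+\DIST$ information\\ when nothing is assumed about the metric?
\end{center}

\subsection{Our Contribution}

Table~\ref{tab:overview} summarizes the results. For every threshold $\alpha\ge1$, we show that the optimal deterministic distortion in general metrics is
\begin{equation}\label{eq:R}
R(\alpha)=\min\left\{3,\ \max\left\{\alpha,\ \frac{5\alpha+1}{3\alpha-1}\right\}\right\}.
\end{equation}
The minimum of this function is $1+2/\sqrt3$, attained at $\alpha=1+2/\sqrt3$. The algorithm solves one minimum-cost assignment problem, with proxy costs that are computed separately for each agent. The lower bound of $1+2/\sqrt3$ needs only four facilities, and we find the smaller optimal values for two and three facilities as well. In particular, the bound of $2$ on the line does not extend to general metrics, even with three facilities. The function $R$ is also the optimal distortion for single-winner voting, which closes the gap of \citet{AFJV25}.

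We then allow the algorithm to output a lottery over assignments. A fixed-point argument shows that the optimal distortion is governed by one inequality about agents who all submit the same report. We find the best constant in this inequality, minimized over $\alpha$. It is $1+\lambda^\star$, where $\lambda^\star\in(0.877,0.878)$ is defined by an explicit polynomial in Section~\ref{sec:rand}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|c|c|c}
 & $f=2$ & $f=3$ & $f\ge4$\\\hline
Line, deterministic~\citep{GKRSV26} & $2\sqrt2-1$ & $2$ & $2$\\\hline
General, deterministic & $2\sqrt2-1$ & $(4+\sqrt{41})/5\approx2.081$ & $1+2/\sqrt3\approx2.155$\\
 & (Thm.~\ref{thm:few}) & (Thm.~\ref{thm:few}) & (Cor.~\ref{cor:upper}, Thm.~\ref{thm:lower})\\\hline
General, randomized & \multicolumn{3}{c}{$1+\lambda^\star\approx1.878$, worst case over $f$ (Thms.~\ref{thm:rand-upper} and~\ref{thm:rand-lower})}\\\hline
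\end{tabular}
\caption{Optimal distortion with $\ORD+\APP+\DIST$ information and $f$ facilities, for the best threshold. Every entry is tight. For general metrics and $f\ge3$, the previous deterministic bounds were $2$ and $1+\sqrt2$~\citep{GKRSV26}.}
\label{tab:overview}
\end{table}

\subsection{Related Work}

For matching with rankings only, \citet{ACR23} proved a lower bound of $\Omega(\log n)$, and \citet{CHHHR26} recently gave a randomized algorithm with distortion $O(n^{\log_43})$. On the line, rankings suffice for distortion $3$~\citep{FGLRV25}. Other recent work considers predictions on the line~\citep{HR26} and group-fair objectives with known facility locations~\citep{V26}. For voting, thresholds on the strength of preferences were studied by \citet{AAZ19}, whose results include the value $2\sqrt2-1$ for two candidates. The approval sets used here were introduced by \citet{AFJV25}.

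Our proofs build on several earlier ideas. Minimizing a proxy cost derived from $\DIST$ is the approach of \citep{AZ21,AFJV25,GKRSV26}; our contribution is the choice of proxy. The interplay between proxy costs and cycles is the familiar one from cyclic monotonicity~\citep{Rochet87}. Our deterministic lower bounds combine a line instance of \citet{GKRSV26}, which already has ratio $\frac{5\alpha+1}{3\alpha-1}$, with a cyclic voting instance of \citet{AFJV25}. Equilibrium lotteries and integration over level sets are established tools in randomized metric voting~\citep{CR22,CRWW24}, and Section~\ref{sec:rand} uses both.

\section{Preliminaries}

We use the model of \citep{GKRSV26}. A set $N$ of $n$ agents and a set $F$ of $f\ge2$ facilities lie in a metric space with distance $d$. The facilities have positive integer capacities $c_x$ that add up to $n$. An \emph{assignment} $\bmu=(\mu_i)_{i\in N}$ sends exactly $c_x$ agents to each facility $x$, and its \emph{social cost} is $\SC(\bmu)=\sum_i d(i,\mu_i)$. An algorithm knows the capacities and receives the following information:
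\begin{itemize}
\item $\DIST$: the distance $d(x,y)$ for all $x,y\in F$.
\item $\ORD$: for each agent, a ranking of $F$ by nondecreasing distance, with ties broken arbitrarily.
\item $\APP$: for each agent $i$, the set $A_i=\{x: d(i,x)\le\alpha\cdot\min_y d(i,y)\}$.
\end{itemize}
The threshold $\alpha\ge1$ is fixed before the instance is seen. The \emph{distortion} of the algorithm is the supremum, over all instances, of its expected social cost divided by the minimum social cost. All algorithms below, including those in the lower bounds, have access to all three types of information. Throughout, we write $\beta=\alpha-1$ and $t_+=\max\{t,0\}$.

Fix an agent $i$, and number the facilities $1,\dots,f$ in the order of her ranking. She approves a prefix $\{1,\dots,\ell\}$. The algorithm can compute
\[
\delta(x)=\max_{y\le x}d(1,y).
\]
We call a pair $(\ell,\delta)$ a \emph{pattern} if $1\le\ell\le f$, $\delta$ is nondecreasing and $\delta(1)=0$. A vector $v\in\mathbb R_{\ge0}^f$, whose first entry we denote by $\tau=v(1)$, is \emph{admissible} for the pattern if
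\begin{itemize}
\item[(A1)] $v$ is nondecreasing;
\item[(A2)] $v(x)\le\alpha\tau$ for $x\le\ell$, and $v(x)\ge\alpha\tau$ for $x>\ell$;
\item[(A3)] $v(x)-\tau\le\delta(x)\le v(x)+\tau$ for all $x$.
\end{itemize}
The next two lemmas let us work with admissible vectors in place of metrics.

\begin{lemma}\label{lem:adm}
The vector $v(x)=d(i,x)$ of each agent $i$ is admissible for her pattern.
\end{lemma}

\begin{proof}
(A1) and (A2) hold by definition. For (A3), the triangle inequality gives $v(x)\le\tau+d(1,x)\le\tau+\delta(x)$, and also $d(1,y)\le\tau+v(y)\le\tau+v(x)$ for every $y\le x$.
\end{proof}

\begin{lemma}\label{lem:realize}
Let $V$ be a finite nonempty set of vectors admissible for a pattern $(\ell,\delta)$, and let $\eps>0$. For $v\in V$, let $\tilde v(x)=v(x)+\eps$ if $x\le\ell$, and $\tilde v(x)=v(x)+(\alpha+1)\eps$ otherwise. There is a metric on $F$ that, for every choice of vectors $v_i\in V$ for the agents, extends to $N\cup F$ with $d(i,x)=\tilde v_i(x)$. In every such extension, all agents can report the ranking $1\succ\dots\succ f$ and they approve exactly $\{1,\dots,\ell\}$.
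\end{lemma}

\begin{proof}
For $v,w\in V$ and $y<x$, conditions (A1) and (A3) give
\[
0\le v(x)-v(y)\le v(x)-v(1)\le\delta(x)\le w(x)+w(1)\le w(x)+w(y).
\]
Hence $|\tilde v(x)-\tilde v(y)|\le\tilde w(x)+\tilde w(y)$. Form a complete bipartite graph with $F$ on one side. The other side has one node for each vector in $V$ and one for each agent, and a node with vector $v$ is joined to $x$ by an edge of length $\tilde v(x)$. By the last inequality, any three-edge path can be replaced by a single edge without increasing its length. So in the shortest-path metric we have $d(i,x)=\tilde v_i(x)$, and $d(x,y)=\min_{v\in V}(\tilde v(x)+\tilde v(y))$ for $x\ne y$. The latter does not depend on the choice of the $v_i$. The claim about the reports follows from (A1) and (A2), since the perturbation makes the second inequality in (A2) strict.
\end{proof}

\section{Deterministic Algorithms in General Metrics}

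\subsection{Upper Bound}

Our algorithm estimates the distance from an agent to a facility by $\delta$, and shrinks this estimate by a factor $\kappa$ if she approves the facility; see Algorithm~\ref{alg:shrink}. At the best threshold, the factor is $1/\sqrt3$.

\begin{algorithm}[h]
\caption{$(\alpha,\kappa)$-\Shrink}\label{alg:shrink}
\begin{algorithmic}[1]
\Require $\DIST$, $\ORD$, and $\APP$ with threshold $\alpha$; a factor $\kappa\in[0,1]$.
\Ensure Assignment $\bmu$.
\For{each agent $i$ and facility $x$}
\State $\delta_i(x)\gets$ the largest distance from $i$'s first choice to a facility she ranks weakly above $x$.
\State $g_i(x)\gets\kappa\,\delta_i(x)$ if $x\in A_i$, and $g_i(x)\gets\delta_i(x)$ otherwise.
\EndFor
\State \Return an assignment $\bmu$ that minimizes $\sum_i g_i(\mu_i)$.
\end{algorithmic}
\end{algorithm}

Suppose that the distances $v$ and the proxy costs $g$ of every agent satisfy
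\begin{equation}\label{eq:cert}
v(x)-g(x)\le\rho\,v(y)-g(y)\qquad\text{for all }x,y\in F.
\end{equation}
Taking $x=\mu_i$ and $y=o_i$ for an optimal assignment $\bo$, and summing over the agents, we get
\begin{equation}\label{eq:sum}
\SC(\bmu)-\rho\,\SC(\bo)\le\sum_i g_i(\mu_i)-\sum_i g_i(o_i)\le0.
\end{equation}
So \eqref{eq:cert} implies distortion at most $\rho$. The next lemma verifies it for all but one kind of pair.

\begin{lemma}\label{lem:pairs}
Let $\frac{\alpha+1}{3\alpha-1}\le\kappa\le1$ and $\rho=1+2\kappa$. The proxy costs of $(\alpha,\kappa)$-\Shrink\ satisfy \eqref{eq:cert} for every pair $(x,y)$, except possibly when $y<x\le\ell$.
\end{lemma}

\begin{proof}
We first bound the left side of \eqref{eq:cert}. By (A3) and (A2),
\begin{align}
v(x)-g(x)&\le\tau &&\text{if }x>\ell,\label{eq:L1}\\
v(x)-g(x)&\le(1-\kappa)v(x)+\kappa\tau\le(\alpha-\kappa\beta)\tau &&\text{if }x\le\ell.\label{eq:L2}
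\end{align}

\noindent{\bf (case 1) $y>\ell$.} By (A3) and (A2),
\begin{equation}\label{eq:R1}
\rho\,v(y)-g(y)\ge2\kappa\,v(y)-\tau\ge(2\kappa\alpha-1)\tau.
\end{equation}
The assumptions on $\kappa$ give $2\kappa\alpha-1\ge\alpha-\kappa\beta\ge1$. Hence \eqref{eq:cert} holds for every $x$.

\medskip
\noindent{\bf (case 2) $y\le\ell$.} Since $\delta(y)\le v(y)+\tau\le2v(y)$,
\begin{equation}\label{eq:R2}
\rho\,v(y)-g(y)\ge(\rho-2\kappa)v(y)=v(y).
\end{equation}
If $x>\ell$, the left side of \eqref{eq:cert} is at most $\tau\le v(y)$. If $x\le y$, it is at most $v(x)\le v(y)$.
\end{proof}

\begin{theorem}\label{thm:upper}
For every $\alpha\ge1$ and $\kappa=(R(\alpha)-1)/2$, the distortion of $(\alpha,\kappa)$-\Shrink\ is at most $R(\alpha)$.
\end{theorem}

\begin{proof}
Let $\rho=R(\alpha)$. Since $\frac{5\alpha+1}{3\alpha-1}\le\rho\le3$, Lemma~\ref{lem:pairs} applies, and only the pairs $y<x\le\ell$ remain. If $\alpha\le3$, then $v(x)\le\alpha\tau\le\rho\,v(y)$ and $g(x)\ge g(y)$, which gives \eqref{eq:cert}. If $\alpha>3$, then $\kappa=1$. In this case $v(x)-g(x)\le\tau\le v(y)$ by (A3), and \eqref{eq:R2} finishes the proof.
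\end{proof}

The two terms of the maximum in \eqref{eq:R} are equal when $3\alpha^2-6\alpha-1=0$, that is, at $\alpha^\star=1+2/\sqrt3$.

\begin{corollary}\label{cor:upper}
The distortion of $(\alpha^\star,1/\sqrt3)$-\Shrink\ is at most $1+2/\sqrt3$ in every metric space.
\end{corollary}

\subsection{Tight Lower Bound}\label{sec:lower}

In our hard instances all agents submit the same report, and a better assignment is obtained by moving them around a cycle of facilities.

\begin{lemma}\label{lem:cycle}
Fix a pattern on $f$ facilities, distinct facilities $x_1,\dots,x_m$, and admissible vectors $v_1,\dots,v_m$. Let $x_{m+1}=x_1$ and assume that $\sum_jv_j(x_{j+1})>0$. For every $f'\ge f$, every deterministic algorithm has distortion at least $\sum_jv_j(x_j)/\sum_jv_j(x_{j+1})$ on instances with $f'$ facilities.
\end{lemma}

\begin{proof}
We may assume $f'=f$, because duplicating the last facility, with the same approval status and the same entries in $\delta$ and in the vectors, preserves admissibility. Give capacity $K$ to each $x_j$ and capacity $1$ to the other facilities. Run the algorithm on the input from Lemma~\ref{lem:realize}. Give the vector $v_j$ to the $K$ agents it assigns to $x_j$, and give $v_1$ to the remaining agents. Moving the agents at $x_j$ to $x_{j+1}$, for all $j$, yields another assignment. The ratio of the two social costs tends to the stated value as $K\to\infty$ and $\eps\to0$.
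\end{proof}

We use three cycles. In each, conditions (A1)--(A3) can be checked entry by entry.

\begin{itemize}
\item[(I)] For $\alpha\le3$, take $f=3$, $\ell=2$ and $\delta=(0,\beta,\alpha+1)$. The cycle $(3,2)$ with the vectors
\[
\left(\tfrac\beta2,\tfrac\beta2,\tfrac{3\alpha+1}2\right),\quad(1,\alpha,\alpha)
\qquad\text{has ratio}\qquad
\frac{\frac{3\alpha+1}2+\alpha}{\frac\beta2+\alpha}=\frac{5\alpha+1}{3\alpha-1}.
\]

\item[(II)] Let $\bar\alpha=\min\{\alpha,3\}$ and $\bar\beta=\bar\alpha-1$. Take any $f$, with $\ell=f$ and $\delta=(0,\bar\beta,\dots,\bar\beta)$. Let $w_j$ equal $1$ on the first $j$ facilities and $\bar\alpha$ on the rest. The cycle $(f,f-1,\dots,1)$ with the vectors
\[
w_{f-1},\ \dots,\ w_1,\ \left(\tfrac{\bar\beta}2,\dots,\tfrac{\bar\beta}2\right)
\qquad\text{has ratio}\qquad
\frac{2(f-1)\bar\alpha+\bar\beta}{2(f-1)+\bar\beta}.
\]

\item[(III)] For $\alpha\le3$, take $f=4$, $\ell=3$ and $\delta=(0,\beta,\beta,\alpha+1)$. The cycle $(4,3,2)$ with the vectors
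\[
\left(\tfrac\beta2,\tfrac\beta2,\tfrac\beta2,\tfrac{3\alpha+1}2\right),\quad(1,1,\alpha,\alpha),\quad(1,\alpha,\alpha,\alpha)
\qquad\text{has ratio}\qquad
\frac{\frac{3\alpha+1}2+2\alpha}{\frac\beta2+1+\alpha}=\frac{7\alpha+1}{3\alpha+1}.
\]
\end{itemize}
Cycle (I) is in essence the line instance of \citep{GKRSV26}, and (II) adapts the cyclic voting instance of \citep{AFJV25}. Cycle (III) inserts one step of (II) into (I).

\begin{theorem}\label{thm:lower}
For every $\alpha\ge1$, every deterministic algorithm with threshold $\alpha$ has distortion at least $R(\alpha)$. Moreover, for every $f\ge4$, its distortion on instances with $f$ facilities is at least $1+2/\sqrt3$.
\end{theorem}

\begin{proof}
The ratio of (II) tends to $\min\{\alpha,3\}$ as $f\to\infty$. Together with (I), this proves the first claim.

For the second, note that the ratios of (I) and (III) both equal $\alpha^\star$ at $\alpha=\alpha^\star$. The first is decreasing in $\alpha$ and the second is increasing, so one of them is at least $\alpha^\star$ whenever $\alpha\le3$. For $\alpha\ge3$, cycle (II) with $f=4$ has ratio $5/2$.
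\end{proof}

\section{Two or Three Facilities}

With fewer than four facilities cycle (III) is unavailable, and a larger threshold gives a better bound.

\begin{theorem}\label{thm:few}
In general metrics, the optimal deterministic distortion is $2\sqrt2-1$ for $f=2$, and $(4+\sqrt{41})/5$ for $f=3$.
\end{theorem}

\begin{proof}
For $f=2$, the lower bound is proved in \citep{GKRSV26}, already on the line. For $f=3$, the ratio of (I) is decreasing in $\alpha$, and the ratio $\frac{5\bar\alpha-1}{\bar\alpha+3}$ of (II) is nondecreasing. Both equal $(4+\sqrt{41})/5$ at $\alpha=(6+\sqrt{41})/5$, which proves the lower bound.

For the upper bounds, suppose that $1<\rho<\alpha$ and let $\theta=(\alpha-\rho)/\beta\in(0,1)$. If $y<x\le\ell$, then $(1-\theta)v(x)\le(1-\theta)\alpha\,v(y)=(\rho-\theta)v(y)$, and so
\begin{equation}\label{eq:down}
v(x)-\rho\,v(y)\le\theta\,(v(x)-v(y))\le\theta\,\delta(x).
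\end{equation}
Thus \eqref{eq:cert} holds for such a pair as soon as $g(x)-g(y)\ge\theta\,\delta(x)$. We set $\kappa=(\rho-1)/2$ in both cases.

\medskip
\noindent{\bf (case 1) $f=2$.} Let $\alpha=1+\sqrt2$ and $\rho=2\sqrt2-1$, so that $\theta=\kappa=1/\alpha$, and run $(\alpha,\kappa)$-\Shrink. If $\ell=1$, the left side of \eqref{eq:cert} is at most $\tau$ by \eqref{eq:L1} and $g(1)=0$. The right side is at least $\tau$ by \eqref{eq:R1} and \eqref{eq:R2}. If $\ell=2$, then \eqref{eq:R2} covers the pairs $x\le y$, and the remaining pair has $g(2)-g(1)=\theta\,\delta(2)$.

\medskip
\noindent{\bf (case 2) $f=3$.} Let $\alpha=(6+\sqrt{41})/5$ and $\rho=(4+\sqrt{41})/5$, so that $\kappa=\frac{\alpha+1}{3\alpha-1}$ and $\theta=\kappa/2$. Run $(\alpha,\kappa)$-\Shrink\ with one change: for an agent with $\ell=3$, set $g(2)=\kappa\,\delta(2)/2$. Then $g(x)-g(y)\ge\theta\,\delta(x)$ whenever $y<x\le\ell$. If $\ell\le2$, the other pairs are covered by Lemma~\ref{lem:pairs}. If $\ell=3$, they have $x\le y$ and are covered by \eqref{eq:R2}, which remains valid when $g(2)$ is decreased.
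\end{proof}

\section{Randomized Algorithms}\label{sec:rand}

We now allow the output to be a lottery over assignments. The optimal distortion is described by the polynomial
\[
\Pi(\alpha,\lambda)=(2\alpha^4-\alpha^3+3\alpha^2+\alpha+3)\lambda^2-4(\alpha+1)(3\alpha^2-2\alpha+1)\lambda+2(\alpha+1)(\alpha^3-3\alpha^2+9\alpha-3).
\]
Define
\[
\lambda^\star=\min\{\lambda\in[0.877,\,0.878]:\ \Pi(\alpha,\lambda)\le0\text{ for some }\alpha\in[2.3,\,2.5]\}.
\]
Direct evaluation gives $\Pi(2.41,0.878)<-0.006$. With coefficients truncated, it also gives
\[
\Pi(2.41+\eta,\,0.877)=0.0449-0.0345\,\eta+23.53\,\eta^2+18.81\,\eta^3+3.53\,\eta^4,
\]
which is positive for $|\eta|\le0.11$. Hence the minimum exists and $0.877<\lambda^\star<0.878$.

In this section $\rho=1+\lambda$. For $\alpha>1$ we write
\[
\gamma=\frac{\alpha+1}\beta,\qquad k=\frac{\alpha+1-\lambda\alpha}\beta,
\]
so that $\gamma-1=2/\beta$ and $\gamma+1=2\alpha/\beta$. The polynomial $\Pi$ comes from the function
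\[
Q(u)=-\frac{\lambda^2}{4\beta}+\frac12\left(1-u-\frac\lambda\beta\right)^2+ku-\frac\alpha\beta u^2+\frac{(k-1+u)^2}{2\alpha}.
\]
This is a concave quadratic in $u$, with leading coefficient $-\frac{\alpha^2+1}{2\alpha\beta}$. Completing the square shows that
\begin{equation}\label{eq:Qmax}
\max_{u\in\mathbb R}Q(u)=Q(u^\star)=\frac{\Pi(\alpha,\lambda)}{4\beta^2(\alpha^2+1)},
\qquad\text{where}\quad u^\star=\frac{2(\alpha+1)-\lambda\alpha^2}{\alpha^2+1}.
\end{equation}

\subsection{Reduction to a Single Report}

A \emph{configuration} consists of a pattern, a probability distribution $p$ on the facilities, and an admissible vector $v_y$ for each facility $y$. Its \emph{excess} is
\[
X=\sum_yp_y\Big(\sum_xp_x\,v_y(x)-\rho\,v_y(y)\Big).
\]
We show that the sign of the excess decides whether distortion $\rho$ is achievable.

Let $\mathcal P$ be the polytope of fractional assignments, that is, of nonnegative matrices $(p_{ix})$ whose rows $p_i$ sum to $1$ and whose columns sum to the capacities. By the Birkhoff--von Neumann theorem, each point of $\mathcal P$ is the matrix of marginals of a lottery over assignments. For an agent $i$, let
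\[
W_i(p_i,y)=\sup_v\Big(\sum_xp_{ix}\,v(x)-\rho\,v(y)\Big),
\]
where $v$ ranges over the vectors admissible for her pattern. The expression in parentheses equals $\sum_xp_{ix}(v(x)-v(y))-\lambda v(y)$, and $|v(x)-v(y)|\le\delta(f)$. So $W_i$ is finite and Lipschitz in $p_i$.

Algorithm~\ref{alg:lottery} minimizes the resulting bound on the loss. For rational data its first step is a linear program that the ellipsoid method solves in polynomial time. Indeed, each $W_i(p_i,y)$ is the value of a small linear program, and maximizing over $\bo$ is an assignment problem.

\begin{algorithm}[h]
\caption{$(\alpha,\rho)$-\textsc{LotteryMatch}}\label{alg:lottery}
\begin{algorithmic}[1]
\Require $\DIST$, $\ORD$, and $\APP$ with threshold $\alpha$; a target $\rho\ge1$.
\Ensure Random assignment $\bmu$.
\State Find $p\in\mathcal P$ that minimizes $\max_{\bo}\sum_iW_i(p_i,o_i)$, where $\bo$ ranges over all assignments.
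\State \Return an assignment drawn from a lottery with marginals $p$.
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:reduction}
Fix $\alpha,\rho\ge1$. If every configuration has $X\le0$, then $(\alpha,\rho)$-\textsc{LotteryMatch} has distortion at most $\rho$. If some configuration has $X>0$, then every randomized algorithm with threshold $\alpha$ has distortion greater than $\rho$.
\end{lemma}

\begin{proof}
Map each $p\in\mathcal P$ to the set of $p'\in\mathcal P$ that maximize $\sum_{i,y}p'_{iy}W_i(p_i,y)$. This correspondence has nonempty convex values and a closed graph, so by Kakutani's theorem it has a fixed point $p$. For every assignment $\bo$,
\[
\sum_iW_i(p_i,o_i)\le\sum_i\sum_yp_{iy}\,W_i(p_i,y).
\]
For each $i$, the inner sum on the right is a supremum of excesses of configurations with distribution $p_i$. If all excesses are nonpositive, the minimum found by the algorithm is therefore at most $0$. By Lemma~\ref{lem:adm}, its output satisfies $\mathbb E[\SC(\bmu)]-\rho\,\SC(\bo)\le0$ for every $\bo$.

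Now take a configuration with $X>0$. By continuity, we may assume that $p$ is positive and rational, and that the excess $\tilde X$ computed with the perturbed vectors of Lemma~\ref{lem:realize} is still positive. Choose $n$ so that the capacities $c_x=np_x$ are integers, and give the algorithm the input from that lemma. Draw a uniformly random assignment $\bo$, independently of the algorithm, and give agent $i$ the vector $\tilde v_{o_i}$. The input does not depend on $\bo$, each $o_i$ has distribution $p$, and the algorithm sends $np_x$ agents to $x$. Hence $\mathbb E[\SC(\bmu)-\rho\,\SC(\bo)]=n\tilde X>0$, and some value of $\bo$ gives an instance with ratio greater than $\rho$.
\end{proof}

\subsection{Upper Bound}

\begin{theorem}\label{thm:rand-upper}
Let $\alpha\in[2.3,2.5]$ and $\lambda\in[0.877,0.878]$ satisfy $\Pi(\alpha,\lambda)\le0$. Then $(\alpha,1+\lambda)$-\textsc{LotteryMatch} has distortion at most $1+\lambda$ in every metric space. In particular, distortion $1+\lambda^\star$ is achievable, and the threshold $\alpha=2.41$ gives distortion at most $1.878$.
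\end{theorem}

\begin{proof}
By \eqref{eq:Qmax}, $Q\le0$ everywhere. In the given range of parameters,
\[
1.3\le\beta\le1.5,\qquad0<k<1,\qquad\alpha/\beta\ge5/3,\qquad\gamma/\beta<2.
\]
We fix a configuration and show that $X\le0$, which suffices by Lemma~\ref{lem:reduction}.

Divide $[0,1)$ into consecutive half-open intervals of lengths $p_1,\dots,p_f$. Write $\delta(r)$ and $v_s(r)$ for the values at the facilities whose intervals contain $r$ and $s$. Then
\begin{equation}\label{eq:E}
X=\int_0^1E(s)\,ds,\qquad\text{where}\quad E(s)=\int_0^1v_s(r)\,dr-\rho\,v_s(s).
\end{equation}
The approved facilities occupy an interval $[0,q)$. Let $u=1-q$ and $T=\int_q^1\delta(r)\,dr$. Let $\delta_0=\delta(q)$ if $u>0$, and $\delta_0=\max_r\delta(r)$ otherwise. In both cases $\delta\le\delta_0$ on $[0,q)$. When $s$ is fixed, we write $c=v_s(s)$, and $\tau$ for the entry of $v_s$ at the first facility.

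\medskip
\noindent{\bf Step 1: approved facilities.} Let $s<q$. We have $\tau\le c$ and $\delta(s)\le2c$. So the difference $v_s(r)-c$ is at most $0$ for $r\le s$, at most $\beta c$ for $r<q$, and at most $\delta(r)$ for every $r$. Let $q_0=q-\lambda/\beta$, which may be negative. If $s\ge q_0$, then $\beta(q-s)-\lambda\le0$, and
\[
E(s)\le T+(\beta(q-s)-\lambda)\,c\le T+\tfrac12(\beta(q-s)-\lambda)\,\delta(s).
\]
If $s<q_0$, we use the bound $\delta(r)$ on $(s,q_0)$ and the bound $\beta c$ on $[q_0,q)$. The latter contributes exactly $\lambda c$, so $E(s)\le T+\int_s^{q_0}\delta(r)\,dr$. Integrating over $s$ gives
\begin{equation}\label{eq:step1}
\int_0^qE(s)\,ds\le qT+\int_0^q\omega(r)\delta(r)\,dr,\qquad
\omega(r)=\begin{cases}r&\text{if }r<q_0,\\\frac12(\beta(q-r)-\lambda)&\text{if }r\ge q_0.\end{cases}
\end{equation}
For later use, we record that
\begin{equation}\label{eq:psi}
\psi:=\int_0^q\omega(r)\,dr=-\frac{\lambda^2}{4\beta}+\left(q-\frac\lambda\beta\right)^2\cdot
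\begin{cases}1/2&\text{if }q\ge\lambda/\beta,\\\beta/4&\text{if }q<\lambda/\beta.\end{cases}
\end{equation}

\medskip
\noindent{\bf Step 2: unapproved facilities.} Let $s\ge q$; this step is empty if $u=0$. By (A2) and (A3), we have $c\ge\alpha\tau$ and $c\ge\delta(s)-\tau$. Also $\alpha\tau\le v_s(q)\le\tau+\delta_0$, so $\beta\tau\le\delta_0$. By (A1) and (A3),
\[
E(s)\le\Phi(\tau,c):=\int_0^s\min\{c,\tau+\delta(r)\}\,dr+\int_s^1(\tau+\delta(r))\,dr-\rho c.
\]
The function $\Phi$ is nondecreasing in $\tau$ and nonincreasing in $c$. Adding the same $\eta$ to both arguments changes it by $-\lambda\eta$. Define
\[
h(s)=\min\{\delta(s)/\gamma,\ \delta_0\},\qquad z(s)=\delta(s)-\gamma h(s)\ge0,
\]
and let $\tau^*=h(s)/\beta$ and $c^*=\delta(s)-\tau^*=\alpha\tau^*+z(s)$. Note that $z(s)>0$ implies $h(s)=\delta_0$.

We claim that $\Phi(\tau,c)\le\Phi(\tau^*,c^*)$. If $\tau\le\tau^*$, then $c\ge c^*$ and the claim follows by monotonicity. If $\tau>\tau^*$, then $h(s)<\beta\tau\le\delta_0$, so $z(s)=0$. Then $c\ge\alpha\tau\ge c^*+(\tau-\tau^*)$, and the claim follows again. Subtracting $\alpha\tau^*$ from both integrands of $\Phi(\tau^*,c^*)$, we obtain
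\begin{equation}\label{eq:step2}
E(s)\le\int_0^s\min\{z(s),\delta(r)-h(s)\}\,dr+\int_s^1(\delta(r)-h(s))\,dr-\frac{\lambda\alpha}\beta h(s)-\rho z(s).
\end{equation}

Consider the first integrand. For $r<q$ it equals $-(h(s)-\delta(r))_+$, because either $z(s)=0$ or $h(s)=\delta_0\ge\delta(r)$. For $q\le r<s$ and $\theta=(1-\lambda/u)_+$, it is at most
\[
(1-\theta)z(s)+\theta\big(z(r)+(\gamma-1)\delta_0\big).
\]
This is clear if $z(s)=0$. Otherwise $\delta(r)-h(s)=\delta(r)-\delta_0\le z(r)+(\gamma-1)\delta_0$, and the minimum of two numbers is at most any convex combination of them.

Now integrate \eqref{eq:step2} over $[q,1)$ and add \eqref{eq:step1}. For $r\ge q$, the value $\delta(r)=\gamma h(r)+z(r)$ receives weight $q$ from $qT$ and weight $r-q$ from the second integral in \eqref{eq:step2}. The total coefficient of $z(r)$ is therefore
\[
r+\theta(1-r)+(1-\theta)(r-q)-\rho\le1+(1-\theta)u-\rho\le0.
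\]
Dropping these terms leaves
\begin{equation}\label{eq:total}
X\le\int_0^q\omega(r)\delta(r)\,dr-\int_q^1\!\!\int_0^q(h(s)-\delta(r))_+\,dr\,ds+\int_q^1\Big((\gamma+1)s-1-\frac{\lambda\alpha}\beta\Big)h(s)\,ds+Z,
\end{equation}
where $Z=\frac12(\gamma-1)\delta_0\,u(u-\lambda)_+$. Since $\gamma/\beta<2$, we have $Z\le\frac{\delta_0}\gamma\cdot2u(u-\lambda)_+$.

\medskip
\noindent{\bf Step 3: level sets.} For $0\le t<\delta_0$, let $a(t)$ be the length of $\{r<q:\delta(r)>t\}$, and let $b(t)$ be the length of $\{s\ge q:h(s)>t\}$. These sets are final segments of $[0,q)$ and $[q,1)$. Writing $\delta$, $h$ and $(h-\delta)_+$ as integrals of indicators turns \eqref{eq:total} into
\[
X\le\int_0^{\delta_0}H(a(t),b(t))\,dt+Z,\qquad
H(a,b)=\int_{q-a}^q\omega(r)\,dr+(k-q+a)b-\frac\alpha\beta b^2.
\]
The derivative of $H$ in $a$ is $\omega(q-a)+b$. It is increasing for $a\le\lambda/\beta$ and nonnegative for $a>\lambda/\beta$. So $H(\cdot,b)$ attains its maximum over $[0,q]$ at an endpoint. That is, $H(a,b)\le M(b):=\max\{H(0,b),H(q,b)\}$, where
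\[
H(0,b)=(k-q)b-\frac\alpha\beta b^2,\qquad H(q,b)=\psi+kb-\frac\alpha\beta b^2.
\]
Since $b(t)=u$ for $t<\delta_0/\gamma$, we conclude that $X\le\frac{\delta_0}\gamma\,G$ for
\[
G=M(u)+\frac2\beta\max_{0\le b\le u}M(b)+2u(u-\lambda)_+.
\]

\medskip
\noindent{\bf Step 4: $G\le0$.} We distinguish two cases.

\medskip
\noindent{\bf (case 1) $q<1/7$.} Here $\psi\le0$, so $M(b)\le b-\frac53b^2\le\frac3{20}$. The middle term of $G$ is thus less than $1/4$. Since $u>6/7$ and $\lambda>6/7$,
\[
G\le u-\frac53u^2+\frac14+2u\left(u-\frac67\right)=u\left(\frac u3-\frac57\right)+\frac14\le-\frac67\cdot\frac8{21}+\frac14<0.
\]

\noindent{\bf (case 2) $q\ge1/7$.} Here $u<\lambda$, so the last term of $G$ vanishes. We claim that
\begin{equation}\label{eq:M}
M(b)\le\frac\beta{4\alpha}(k-q)_+^2\qquad\text{for }0\le b\le u.
\end{equation}
For $H(0,b)$ this follows by maximizing the quadratic. If $q\ge\lambda/\beta$, then $1-b\ge q$ and \eqref{eq:psi} give $H(q,b)\le Q(b)\le0$. If $q<\lambda/\beta$, then $Q(b)\le0$ gives $kb-\frac\alpha\beta b^2\le\frac{\lambda^2}{4\beta}$, and so $H(q,b)\le\frac\beta4(\lambda/\beta-q)^2$. It remains to check that $\sqrt\alpha\,(\lambda/\beta-q)\le k-q$, or equivalently that
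\[
\lambda\sqrt\alpha-(1-\lambda)\alpha-1\le\beta(\sqrt\alpha-1)\,q.
\]
The left side is increasing in both $\alpha$ and $\lambda$ on our range, so it is at most $0.878\sqrt{2.5}-0.305-1<0.09$. The right side is at least $1.3\cdot0.5/7>0.09$. This proves \eqref{eq:M}.

Consequently $G\le M(u)+(k-q)_+^2/(2\alpha)$. If $M(u)=H(q,u)$, this is at most $Q(u)\le0$, by \eqref{eq:psi} and $\beta/4\le1/2$. If $M(u)=H(0,u)$, then $k-q\le u$ shows that it is at most $u^2\big(1-\frac\alpha\beta+\frac1{2\alpha}\big)\le0$.
\end{proof}

\subsection{Tight Lower Bound}

The hard configurations make the inequalities of Steps 1 and 2 tight, with three nonzero values of $\delta$.

\begin{lemma}\label{lem:three-levels}
Let $1<\alpha\le3$, $\lambda>0$, $\lambda/\beta\le q\le1$, $u=1-q$ and $0\le b\le u$. If
\[
\Gamma(q,b):=-\frac{\lambda^2}{4\beta}+\frac12\left(q-\frac\lambda\beta\right)^2+ku-\frac\alpha\beta u^2+\frac2\beta\left((k-q)b-\frac\alpha\beta b^2\right)>0,
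\]
then every randomized algorithm with threshold $\alpha$ has distortion greater than $1+\lambda$.
\end{lemma}

\begin{proof}
We first index the facilities by $[0,1)$, with $[0,q)$ approved. Let $\delta(0)=0$, and let $\delta$ equal $1$ on $(0,q)$, $\gamma$ on $[q,1-b)$, and $\gamma^2$ on $[1-b,1)$. Let $q_0=q-\lambda/\beta$.
\begin{itemize}
\item For $s<q$, let $\tau_s=1/\beta$ if $s<q_0$, and $\tau_s=1/2$ otherwise. Let $v_s(r)$ equal $\tau_s$ on $[0,s]$, $\alpha\tau_s$ on $(s,q)$, and $\tau_s+\delta(r)$ on $[q,1)$. This vector is admissible because $\beta\tau_s\le1\le2\tau_s$.
\item For $s\ge q$, let $\tau_s=\delta(s)/(\alpha+1)$ and $h(s)=\beta\tau_s\in\{1,\gamma\}$. Let $v_s(r)$ equal $\min\{\alpha\tau_s,\tau_s+\delta(r)\}$ for $r\le s$, and $\tau_s+\delta(r)$ for $r>s$. This vector is admissible because $\beta\tau_s\le\delta(r)$ for $r\ge q$, and $\delta(r)\le(\alpha+1)\tau_s$ for $r\le s$.
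\end{itemize}
With $E$ as in \eqref{eq:E} and $T=\int_q^1\delta(r)\,dr$, we have
\[
E(s)=\begin{cases}
T+(\beta(q-s)-\lambda)\,\tau_s&\text{if }s<q,\\[2pt]
-q\,(h(s)-1)+\int_s^1(\delta(r)-h(s))\,dr-\frac{\lambda\alpha}\beta h(s)&\text{if }s\ge q.
\end{cases}
\]
Using $\delta=\gamma h$ on $[q,1)$, we get
\[
\int_0^1E(s)\,ds=\frac{q_0^2}2-\frac{\lambda^2}{4\beta}+\int_q^1\Big[\Big((\gamma+1)s-1-\frac{\lambda\alpha}\beta\Big)h(s)-q\,(h(s)-1)\Big]ds=\Gamma(q,b).
\]
Now keep only the facilities $0,\frac1f,\dots,\frac{f-1}f$, with the uniform distribution. The functions $v_s(r)$ and $v_s(s)$ are bounded, and piecewise constant on finitely many polygons and intervals. So the excess of this configuration tends to $\Gamma(q,b)>0$ as $f\to\infty$, and Lemma~\ref{lem:reduction} applies.
\end{proof}

\begin{theorem}\label{thm:rand-lower}
For every $\alpha\ge1$, every randomized algorithm with threshold $\alpha$ has distortion at least $1+\lambda^\star$.
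\end{theorem}

\begin{proof}
First let $\alpha\in[2.3,2.5]$, and take any $\lambda\in[0.877,\lambda^\star)$. Then $\Pi(\alpha,\lambda)>0$, so $Q(u^\star)>0$ by \eqref{eq:Qmax}. The value $u^\star$ is decreasing in $\alpha$ and in $\lambda$, and checking the extremes gives $u^\star\in[0.2,0.32]$. Let $q=1-u^\star$. Then $\lambda/\beta<0.68\le q\le0.8<k<1$. Hence $b=\beta(k-q)/(2\alpha)$ lies in $[0,u^\star]$, and $\Gamma(q,b)=Q(u^\star)>0$. By Lemma~\ref{lem:three-levels}, the distortion exceeds $1+\lambda$. The claim follows by letting $\lambda$ tend to $\lambda^\star$.

For all other thresholds we show that the distortion exceeds $1.878$. Set $\lambda=0.878$. With $\xi=1/\beta$, we have $k=0.122+1.122\,\xi$ and $\alpha/\beta=1+\xi$.
\begin{itemize}
\item $\alpha\le2.27$. Take $f=2$, $\ell=1$, $\delta=(0,\alpha+1)$, $v_1=(0,\alpha+1)$, $v_2=(1,\alpha)$ and $p=(1-\eta,\eta)$. The excess is $\eta(2-\lambda\alpha)+O(\eta^2)$, which is positive for small $\eta>0$.
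\item $2.27\le\alpha\le2.3$. Here $\lambda/\beta<0.7$ and $\xi\ge1/1.3$. Dropping the term $\frac12(q-\lambda/\beta)^2$ gives
\[
\Gamma(0.7,0.08)\ge0.16672\,\xi^2-0.051401\,\xi-0.0534>0.
\]
\item $2.5\le\alpha\le3$. Here $\lambda/\beta<0.8$ and $\xi\le2/3$, so
\[
\Gamma(0.8,0)=0.385442\,\xi^2-0.710721\,\xi+0.3044>0.
\]
\item $\alpha\ge3$. Take the pattern of cycle (II) in Section~\ref{sec:lower}, with $v_y=w_y$ for all $y$ and the uniform distribution. The excess is $2-1/f-\rho$, which is positive for large $f$.
\end{itemize}
In each case Lemma~\ref{lem:reduction} or Lemma~\ref{lem:three-levels} completes the proof.
\end{proof}

\section{A Note on Single-Winner Voting}

In single-winner voting the facilities are candidates without capacities, and all agents must be assigned to the same one. \citet{AFJV25} proved that a deterministic rule with $\ORD+\APP+\DIST$ information and threshold $\alpha$ has distortion at least $\min\{3,\alpha\}$ for the social cost. They placed the optimum over all thresholds between $2$ and $1+\sqrt2$.

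\begin{theorem}\label{thm:voting}
For every $\alpha\ge1$, the optimal deterministic distortion of single-winner voting in general metrics is $R(\alpha)$. The optimum over all thresholds is therefore $1+2/\sqrt3$.
\end{theorem}

\begin{proof}
Inequality \eqref{eq:sum} uses only that $\bmu$ minimizes the proxy cost among the feasible outcomes. So electing a candidate $x$ that minimizes $\sum_ig_i(x)$, with the proxy costs of Theorem~\ref{thm:upper}, gives distortion at most $R(\alpha)$.

Given the bound of $\min\{3,\alpha\}$ quoted above, it remains to prove a lower bound of $\frac{5\alpha+1}{3\alpha-1}$ for $\alpha\le3$. Let $0<\eps<1$, and take two clusters $C_1,C_2$ of $m$ candidates each. Distinct candidates are at distance $\beta+\eps$ within a cluster and $\alpha+1+\eps$ across clusters. Each candidate has one agent, who ranks it first, then the rest of its cluster, and then the other cluster. She approves exactly its cluster. By symmetry, assume that the winner lies in $C_1$. Place the agents as follows:
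\begin{itemize}
\item An agent of $C_1$ is at distance $1$ from her first choice, $\alpha$ from the rest of $C_1$, and $\alpha+\eps$ from every candidate in $C_2$.
\item An agent of $C_2$ is at distance $(\beta+\eps)/2$ from every candidate in $C_2$, and $(3\alpha+1+\eps)/2$ from every candidate in $C_1$.
\end{itemize}
These distances agree with the reports, and they satisfy $|d(i,x)-d(i,y)|\le d(x,y)\le d(i,x)+d(i,y)$ for all $i,x,y$. Setting $d(i,j)=\min_x(d(i,x)+d(j,x))$ for distinct agents thus gives a metric. As $m\to\infty$ and $\eps\to0$, the ratio between the social cost of the winner and that of any candidate in $C_2$ tends to
\[
\frac{\alpha+\frac{3\alpha+1}2}{\alpha+\frac\beta2}=\frac{5\alpha+1}{3\alpha-1}.\qedhere
\]
\end{proof}

\section{Conclusion and Future Directions}

With rankings, approval sets and known facility distances, the optimal distortion of facility assignment in general metrics is $1+2/\sqrt3$ for deterministic algorithms and $1+\lambda^\star\approx1.878$ for randomized ones. Both lower bounds assume that the threshold is fixed in advance. We do not know the optimal distortion when the threshold may be drawn at random, or chosen after the rankings and the facility distances have been seen. Our hard instances are also not confined to the line, so the optimal randomized distortion on the line remains open, as do the optimal bounds in Euclidean spaces. Lemma~\ref{lem:reduction} makes little use of the particular form of the reports, and the same approach may help with richer ballots, such as several nested approval sets.

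\end{document}
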